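\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tH}{\widetilde{H}}

\title[A short proof of the nonlocal to local reduction]{A Short Proof of the Reduction of the Fractional Calder\'on Problem to the Local Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Covi, Ghosh, R\"uland and Uhlmann that partial exterior data for $(-\nabla\cdot a\nabla)^s$ determine the full Dirichlet-to-Neumann map of $\nabla\cdot a\nabla$. The proof applies one comparison principle twice, and this principle follows from the analyticity of one explicit harmonic function. No kernel bounds, Carleman estimates or Runge approximation are needed, and the conductivity may be merely bounded and measurable. We also show that a connectedness hypothesis, which is implicit in the original theorem, cannot be omitted.
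\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give an elementary proof of the main result of \cite{CGRU23}, which relates a local and a nonlocal inverse problem for the same conductivity. We start by describing the two problems.

Throughout, $s\in(0,1)$, the sets $\Omega,W\subset\R^n$ are nonempty, bounded, open and Lipschitz with $\overline\Omega\cap\overline W=\emptyset$, and $\Omega_e:=\R^n\setminus\overline\Omega$. We call $a\in L^\infty(\R^n,\R^{n\times n}_{sym})$ \emph{admissible} if it is uniformly elliptic and $a=Id$ in $\Omega_e$.

For the local problem, let $\kappa\geq0$ and $g\in H^{\frac12}(\p\Omega)$, and let $w\in H^1(\Omega)$ solve
\begin{equation}
\label{eq:local}
-\nabla\cdot a\nabla w+\kappa w=0 \mbox{ in }\Omega,\qquad w=g \mbox{ on }\p\Omega.
\end{equation}
The conormal derivative $\Lambda^\kappa g:=\nu\cdot a\nabla w|_{\p\Omega}\in H^{-\frac12}(\p\Omega)$ is defined by
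\begin{equation}
\label{eq:localDN}
\langle\Lambda^\kappa g,\varphi|_{\p\Omega}\rangle=\int_\Omega (a\nabla w\cdot\nabla\varphi+\kappa w\varphi)\,dx,\qquad \varphi\in H^1(\R^n).
\end{equation}
The data of the classical Calder\'on problem are given by $\Lambda:=\Lambda^0$.

For the nonlocal problem, let $L$ be the self-adjoint realization of $-\nabla\cdot a\nabla$ in $L^2(\R^n)$. Given $f\in\tH^s(W)$, let $u\in H^s(\R^n)$ solve
\begin{equation}
\label{eq:nonlocal}
L^su=0\mbox{ in }\Omega,\qquad u=f\mbox{ in }\Omega_e.
\end{equation}
The data of the fractional Calder\'on problem are
\[
\Lambda_s:\tH^s(W)\to H^{-s}(W),\qquad f\mapsto L^su|_W.
\]
By \cite{CS07,ST10}, $u$ is the trace of the finite energy weak solution $\tilde u$ of
\begin{equation}
\label{eq:CS}
\begin{aligned}
\p_t(t^{1-2s}\p_t\tilde u)+t^{1-2s}\nabla\cdot a\nabla\tilde u&=0 &&\mbox{in }\R^n\times(0,\infty),\\
\lim_{t\to0}t^{1-2s}\p_t\tilde u&=0&&\mbox{on }\Omega\times\{0\},\\
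\tilde u&=f&&\mbox{on }\Omega_e\times\{0\},
\end{aligned}
\end{equation}
and $\lim_{t\to0}t^{1-2s}\p_t\tilde u|_W=-d_s\Lambda_sf$ with a constant $d_s>0$ depending only on $s$. The two formulations thus have the same data.

\subsection{Main results}
We will use the condition
\begin{equation}
\label{eq:C}\tag{C}
\mbox{every connected component of $\Omega_e$ meets $W$,}
\end{equation}
which holds in particular if $\Omega_e$ is connected. An index $j\in\{1,2\}$ marks the objects belonging to a conductivity $a_j$.

\begin{thm}
\label{thm:main}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] Let $a$ be admissible, let $f\in\tH^s(W)$ and let $\tilde u$ be the weak solution of \eqref{eq:CS}. Then
\begin{equation}
\label{eq:v}
v(x):=\int_0^\infty t^{1-2s}\tilde u(x,t)\,dt
\end{equation}
belongs to $H^1(\Omega)$ and is a weak solution of $\nabla\cdot a\nabla v=0$ in $\Omega$.
\item[(ii)] Assume \eqref{eq:C}. Then $\Lambda_s$ determines $\Lambda$: if $a_1,a_2$ are admissible and $\Lambda_{s,1}=\Lambda_{s,2}$, then $\Lambda_1=\Lambda_2$. Moreover, for each $f\in\tH^s(W)$ the functions $v_1,v_2$ then have the same Cauchy data on $\p\Omega$.
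\end{enumerate}
\end{thm}

For $a\in C^2$ this is \cite[Theorem 1]{CGRU23}, with \eqref{eq:C} made explicit (see Section \ref{sec:connected}). As observed there, it transfers uniqueness results from the local to the fractional problem. We obtain (ii) from the following statement, for which positive $\kappa$ is the easier case.

\begin{thm}
\label{thm:kappa}
Let $n\geq2$ and assume \eqref{eq:C}. If $a_1,a_2$ are admissible and $\Lambda_{s,1}=\Lambda_{s,2}$, then $\Lambda_1^\kappa=\Lambda_2^\kappa$ for all $\kappa\geq0$.
\end{thm}

\subsection{An obstruction for disconnected exteriors}
\label{sec:connected}
No connectedness assumption is listed in the arXiv version of \cite[Theorem 1]{CGRU23}. Its proof does use one, when it continues solutions from $W\times\{0\}$ to all of $\Omega_e\times(0,\infty)$, and the later works \cite{FGKRSU25,BR26} assume a connected exterior. Without such an assumption the statement is false.

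\begin{prop}
\label{prop:counter}
Let $n\geq2$, $\Omega=B_2\setminus\overline{B_1}$ and $\overline W\subset\R^n\setminus\overline{B_2}$. There are smooth admissible conductivities with $\Lambda_{s,1}=\Lambda_{s,2}$ and $\Lambda_1\neq\Lambda_2$.
\end{prop}

\subsection{Outline of the proof}
The proof rests on two observations.

The first is a comparison principle (Proposition \ref{prop:comparison}). If $(\kappa-\Delta)(u_1-u_2)=0$ in $\Omega_e$ and $L_1^su_1=L_2^su_2$ in $W$, then $F(L_1)u_1=F(L_2)u_2$ in $\Omega_e$ for all bounded Borel functions $F$. To prove it, we take the resolvent formula for the difference $L_1^su_1-L_2^su_2$ and insert a factor $\cos(\mu y)$ under the integral. For every $s$ this produces an ordinary harmonic function of $(x,y)\in\Omega_e\times\R$ whose Cauchy data vanish on $W\times\{0\}$.

The second is that the solution operator $P$ of \eqref{eq:nonlocal} is symmetric for the nonlocal energy. Let $w_1,w_2$ solve $(L_j+\kappa)w_j=\ell$ in $\R^n$ with a common source $\ell$ vanishing in $\Omega$. The comparison principle for $P_1f,P_2f$ and the symmetry of $P_j$ show that $P_1w_1,P_2w_2$ satisfy the hypotheses of the same principle. Hence $w_1=w_2$ in $\Omega_e$. Since the two equations hold across $\p\Omega$, the Cauchy data of $w_1$ and $w_2$ agree. Every solution of \eqref{eq:local} for $a_1$ can serve as $w_1$, so nothing has to be approximated.

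Part (i) of Theorem \ref{thm:main} is independent of this and follows from two $L^2$ bounds.

\subsection{Relation to the literature}
The fractional Calder\'on problem goes back to \cite{GSU20}. Its reduction to the local problem was first carried out in \cite{GU21} with the heat semigroup. The formula \eqref{eq:v} is due to \cite{CGRU23}. The proof given there uses pointwise bounds for the heat kernel and its derivatives, unique continuation for \eqref{eq:CS} as in \cite{R15}, and a Hahn--Banach argument showing that the traces of the functions \eqref{eq:v} are dense. A variant with a potential is in \cite{LZ24} and a quantitative version in \cite{BR26}. For smooth metrics and domains, the exterior heat kernel, and from it the metric, is recovered in \cite{FGKRSU25}. That argument needs Vishik--Eskin estimates to exclude concentration on $\p\Omega$.

Two earlier arguments are especially close to Section \ref{sec:reciprocity}. The symmetry \eqref{eq:symmetry}, applied to a solution of a local equation, appears in the second density proof of \cite[Section 3.3]{CGRU23}, given there for $n\geq5$. The scheme of using a comparison principle twice, with a transposition in between, to recover the resolvent of the local operator appears in the work of Feizmohammadi, Krupchyk and Uhlmann \cite{FKU26} on closed manifolds. That paper also announces a Euclidean counterpart.

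Comparison principles with the hypothesis $u_1=u_2$ are known from \cite{GU21,FGKU21,FGKRSU25} and \cite[Proposition 2.3]{FKU26}. They are proved there through exponential smallness of heat flows and a moment problem, or through the extension. For the fractional Laplacian itself, an elementary proof of unique continuation, and a link with resolvents, are given in \cite{BS26}. The resolvent formula for fractional powers is Balakrishnan's \cite{B60}, and adding a variable to turn an eigenfunction into a harmonic function is a classical device.

The contribution of this article is the proof of the comparison principle by means of the harmonic function \eqref{eq:H}, and its formulation with the weaker hypothesis $(\kappa-\Delta)(u_1-u_2)=0$, which makes the second application immediate. The density statement and the Tikhonov scheme of \cite{CGRU23} are separate results, which we neither use nor reprove.

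\subsection{Notation}
\label{sec:notation}
We fix some conventions and recall the standard facts behind \eqref{eq:local} and \eqref{eq:nonlocal}.
\begin{itemize}
\item Functions are real valued, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^n)$, and $\nabla,\Delta$ act in $x\in\R^n$. The symbol $\lesssim$ denotes an inequality up to a constant.
\item $\tH^r(U)$ is the closure of $C_c^\infty(U)$ in $H^r(\R^n)$. As $\Omega$ is Lipschitz, $\p\Omega$ is a null set, functions in $H^1(\Omega)$ extend to $H^1(\R^n)$, and a function in $H^1(\R^n)$ which vanishes in $\Omega_e$ lies in $\tH^1(\Omega)$ and has zero trace on $\p\Omega$ \cite{McL00}.
\item $L\geq0$ is the operator of the form $\int a\nabla u\cdot\nabla w\,dx$ on $H^1(\R^n)$. For $u,\varphi\in L^2(\R^n)$ the spectral theorem gives a finite signed measure $\rho(A):=(u,1_A(L)\varphi)$ on $[0,\infty)$. For $u\in D(F(L))$ and $\varphi\in D(G(L))$ it satisfies
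\begin{equation}
\label{eq:spectral}
\int FG\,d\rho=(F(L)u,G(L)\varphi),\qquad \int|FG|\,d|\rho|\leq\|F(L)u\|\,\|G(L)\varphi\|.
\end{equation}
\item Ellipticity and the Heinz inequality \cite{H51} (the map $A\mapsto A^s$ preserves the form order of nonnegative self-adjoint operators) show that $D(L^{s/2})=H^s(\R^n)$ and that $\|L^{s/2}u\|$ is comparable to $\|(-\Delta)^{s/2}u\|$. We put
\[
B(u,w):=\langle L^su,w\rangle:=(L^{s/2}u,L^{s/2}w),\qquad u,w\in H^s(\R^n).
\]
\item By the fractional Poincar\'e inequality $B$ is coercive on $\tH^s(\Omega)$. So for each $w\in H^s(\R^n)$ there is a unique $Pw\in w+\tH^s(\Omega)$ with $B(Pw,\varphi)=0$ for all $\varphi\in\tH^s(\Omega)$. The solution of \eqref{eq:nonlocal} is $u=Pf$. From the definition, $Pw=w$ in $\Omega_e$ and
\begin{equation}
\label{eq:symmetry}
B(Pw,f)=B(Pw,Pf)=B(w,Pf),\qquad w,f\in H^s(\R^n).
\end{equation}
\end{itemize}

\subsection{Organization of the article}
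Section \ref{sec:comparison} contains the comparison principle and Section \ref{sec:reciprocity} the proof of Theorem \ref{thm:kappa}. In Section \ref{sec:reg} we study the function $v$ and complete the proof of Theorem \ref{thm:main}. Proposition \ref{prop:counter} is proved in Section \ref{sec:counter}.

\section{A comparison principle}
\label{sec:comparison}

The following result is the only unique continuation statement that we need.

\begin{prop}[Comparison]
\label{prop:comparison}
Assume \eqref{eq:C}, let $a_1,a_2$ be admissible and let $\kappa>0$. Suppose that $u_1,u_2\in H^s(\R^n)$ satisfy, in the sense of distributions,
\[
(\kappa-\Delta)(u_1-u_2)=0\mbox{ in }\Omega_e,\qquad L_1^su_1=L_2^su_2\mbox{ in }W.
\]
Then $F(L_1)u_1=F(L_2)u_2$ in $\Omega_e$ for every bounded Borel function $F$ on $[0,\infty)$.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega_e)$ define a signed measure on $[0,\infty)$ by
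\[
m_\varphi(A):=(u_1,1_A(L_1)\varphi)-(u_2,1_A(L_2)\varphi).
\]
We have to show that $m_\varphi=0$. Since $L_j\varphi=-\Delta\varphi$ is again in $C_c^\infty(\Omega_e)$, all moments of $|m_\varphi|$ are finite by \eqref{eq:spectral}, and $dm_{-\Delta\varphi}=\lambda\,dm_\varphi$. The hypotheses read
\begin{align}
\int(\lambda+\kappa)\,dm_\varphi(\lambda)&=0\quad\mbox{for }\varphi\in C_c^\infty(\Omega_e),\label{eq:hyp1}\\
\int\lambda^s\,dm_\varphi(\lambda)&=0\quad\mbox{for }\varphi\in C_c^\infty(W).\label{eq:hyp2}
\end{align}

\emph{Step 1: A harmonic function.} For $\mu>0$ let
\[
q_\mu:=(L_1+\kappa)(L_1+\mu^2)^{-1}u_1-(L_2+\kappa)(L_2+\mu^2)^{-1}u_2.
\]
Then $\mu\mapsto q_\mu\in L^2(\R^n)$ is continuous, $\|q_\mu\|\lesssim1+\mu^{-2}$, and
\begin{equation}
\label{eq:q}
(q_\mu,\varphi)=\int\frac{\lambda+\kappa}{\lambda+\mu^2}\,dm_\varphi(\lambda),\qquad\varphi\in C_c^\infty(\Omega_e).
\end{equation}
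Replacing $\varphi$ by $(\mu^2-\Delta)\varphi$ and using \eqref{eq:hyp1}, we find $\Delta q_\mu=\mu^2q_\mu$ in $\Omega_e$. Thus
\[
h_\mu(x,y):=q_\mu(x)\cos(\mu y)
\]
is harmonic in $\Omega_e\times\R$. By the interior estimates for harmonic functions, $h_\mu$ is continuous in $(\mu,x,y)$, and for compact $K\subset\Omega_e$
\[
(1+\mu^4)\sup_K|q_\mu|=\sup_K|(h_\mu+\p_y^4h_\mu)(\cdot,0)|\leq C_K\|h_\mu\|_{L^2(\Omega_e\times(-1,1))}\leq 2C_K\|q_\mu\|.
\]
Hence $\mu^{2s+1}\sup_K|q_\mu|\lesssim\min\{\mu^{2s-1},\mu^{2s-3}\}$, which is integrable on $(0,\infty)$. The integral
\begin{equation}
\label{eq:H}
H(x,y):=\int_0^\infty\mu^{2s+1}q_\mu(x)\cos(\mu y)\,d\mu
\end{equation}
therefore converges absolutely and locally uniformly, and $H$ is harmonic in $\Omega_e\times\R$.

\emph{Step 2: Its Cauchy data.} As $H$ is even in $y$, we have $\p_yH(\cdot,0)=0$. By scaling,
\[
\int_0^\infty\mu^{2s-1}\frac{\lambda}{\lambda+\mu^2}\,d\mu=c_s\lambda^s\quad\mbox{for }\lambda\geq0,\qquad c_s:=\int_0^\infty\frac{\mu^{2s-1}}{1+\mu^2}\,d\mu<\infty.
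\]
Let $\varphi\in C_c^\infty(W)$. Using $\mu^2(q_\mu,\varphi)=(q_\mu,\Delta\varphi)$, \eqref{eq:q}, Fubini's theorem and \eqref{eq:hyp2}, we get
\begin{align*}
\int_W H(x,0)\varphi(x)\,dx
&=-\int_0^\infty\mu^{2s-1}\int\frac{\lambda(\lambda+\kappa)}{\lambda+\mu^2}\,dm_\varphi(\lambda)\,d\mu\\
&=-c_s\int\lambda^s(\lambda+\kappa)\,dm_\varphi(\lambda)=-c_s\int\lambda^s\,dm_{(\kappa-\Delta)\varphi}(\lambda)=0.
\end{align*}
So $H=\p_yH=0$ on $W\times\{0\}$.

\emph{Step 3: Conclusion.} Since $\p_y^2H=-\Delta H$, all derivatives of $H$ vanish on $W\times\{0\}$. Harmonic functions are real analytic, so \eqref{eq:C} gives $H=0$ in $\Omega_e\times\R$. The cosine transform is injective on $L^1(0,\infty)$, whence $q_\mu=0$ in $\Omega_e$ for all $\mu>0$. By \eqref{eq:q}, for all $\varphi\in C_c^\infty(\Omega_e)$ and $\mu>0$,
\[
0=\int\frac{\lambda+\kappa}{\lambda+\mu^2}\,dm_\varphi(\lambda)=\int_0^\infty e^{-\mu^2t}\int e^{-t\lambda}(\lambda+\kappa)\,dm_\varphi(\lambda)\,dt.
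\]
The injectivity of the Laplace transform, used twice, yields $(\lambda+\kappa)\,dm_\varphi=0$. As $\lambda+\kappa>0$, we conclude that $m_\varphi=0$.
\end{proof}

\section{Reciprocity argument}
\label{sec:reciprocity}

We now apply Proposition \ref{prop:comparison} twice, first to the measured solutions and then to nonlocal solutions whose exterior values come from the local equation.

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Fix $\kappa>0$ and $g\in H^{\frac12}(\p\Omega)$. On $H^1(\R^n)$ consider the scalar products
\[
E_j(w,\varphi):=\int_{\R^n}(a_j\nabla w\cdot\nabla\varphi+\kappa w\varphi)\,dx=\big((L_j+\kappa)^{\frac12}w,(L_j+\kappa)^{\frac12}\varphi\big).
\]
Let $w_1\in H^1(\R^n)$ be any extension of the solution of \eqref{eq:local} for $a_1$. By the Riesz representation theorem there is $w_2\in H^1(\R^n)$ with
\begin{equation}
\label{eq:source}
E_2(w_2,\varphi)=E_1(w_1,\varphi)=:\ell(\varphi)\quad\mbox{for all }\varphi\in H^1(\R^n).
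\end{equation}
By the choice of $w_1$, the functional $\ell$ vanishes on $\tH^1(\Omega)$. Testing \eqref{eq:source} with $C_c^\infty(\Omega_e)$ gives
\begin{equation}
\label{eq:exterior}
(\kappa-\Delta)(w_1-w_2)=0\mbox{ in }\Omega_e.
\end{equation}

\emph{Step 1: First comparison.} Let $f\in C_c^\infty(W)$. The functions $P_1f$ and $P_2f$ agree in $\Omega_e$, and $L_1^sP_1f=L_2^sP_2f$ in $W$ because $\Lambda_{s,1}=\Lambda_{s,2}$. By Proposition \ref{prop:comparison}, the functions
\[
p_j:=F(L_j)P_jf,\qquad F(\lambda):=\frac{\lambda^s}{\lambda+\kappa},
\]
agree in $\Omega_e$. They belong to $H^1(\R^n)$, since $(\lambda+\kappa)^{\frac12}F(\lambda)\lesssim\lambda^{\frac s2}$ and $P_jf\in H^s(\R^n)$. Hence $p_1-p_2\in\tH^1(\Omega)$ and $\ell(p_1)=\ell(p_2)$.

\emph{Step 2: Second comparison.} By \eqref{eq:symmetry}, the spectral theorem and \eqref{eq:source},
\[
B_j(P_jw_j,f)=B_j(w_j,P_jf)=E_j(w_j,p_j)=\ell(p_j).
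\]
The right hand side does not depend on $j$, and $f\in C_c^\infty(W)$ was arbitrary. Thus $L_1^sP_1w_1=L_2^sP_2w_2$ in $W$. Since $P_jw_j=w_j$ in $\Omega_e$ and \eqref{eq:exterior} holds, Proposition \ref{prop:comparison} applies to $u_j=P_jw_j$. With $F=1$ it gives
\[
w_1=w_2\mbox{ in }\Omega_e.
\]

\emph{Step 3: The boundary data.} It follows that $w_2=g$ on $\p\Omega$. As $\ell$ vanishes on $\tH^1(\Omega)$, the function $w_2$ solves \eqref{eq:local} for $a_2$. In \eqref{eq:source} the two integrals over $\Omega_e$ cancel. By \eqref{eq:localDN}, what remains is $\Lambda_2^\kappa g=\Lambda_1^\kappa g$.

\emph{Step 4: The case $\kappa=0$.} By Dirichlet's principle, $\langle\Lambda_j^\kappa g,g\rangle$ is the minimum of $\int_\Omega(a_j\nabla w\cdot\nabla w+\kappa w^2)\,dx$ over all $w\in H^1(\Omega)$ with trace $g$. If $w_j^0$ is the minimizer for $\kappa=0$, then
\[
0\leq\langle\Lambda_j^\kappa g,g\rangle-\langle\Lambda_jg,g\rangle\leq\kappa\|w_j^0\|_{L^2(\Omega)}^2.
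\]
Letting $\kappa\to0$ gives $\langle\Lambda_1g,g\rangle=\langle\Lambda_2g,g\rangle$. Both maps are symmetric, so $\Lambda_1=\Lambda_2$ by polarization.
\end{proof}

\section{Regularity estimates and proof of Theorem \ref{thm:main}}
\label{sec:reg}

We use the spectral form of the extension from \cite{ST10}. Let $\theta(r):=\frac{2^{1-s}}{\Gamma(s)}r^sK_s(r)$, where $K_s$ is the modified Bessel function. The function $\theta$ is positive and continuous on $[0,\infty)$, both $\theta$ and $\theta'$ decay exponentially, and
\[
(r^{1-2s}\theta')'=r^{1-2s}\theta,\qquad\theta(0)=1,\qquad d_s:=-\lim_{r\to0}r^{1-2s}\theta'(r)=\int_0^\infty r^{1-2s}\theta(r)\,dr.
\]
The weak solution of \eqref{eq:CS} is
\begin{equation}
\label{eq:ST}
\tilde u(t):=\tilde u(\cdot,t)=\theta(t\sqrt L)u,\qquad u=Pf.
\end{equation}
Indeed, by the spectral theorem this function solves the bulk equation and has the finite energy $\int_0^\infty t^{1-2s}(\|\p_t\tilde u\|^2+\|L^{\frac12}\tilde u\|^2)\,dt=d_sB(u,u)$. As $t\to0$, it satisfies $\tilde u(t)\to u$ in $H^s(\R^n)$ and $t^{1-2s}\p_t\tilde u(t)\to-d_sL^su$ in $H^{-s}(\R^n)$. The finite energy solution is unique, as one sees by testing with the difference of two solutions.

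\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Convergence of the integral.} Since $r^{1-s}\theta(r)$ is bounded,
\[
\|L^{\frac12}\tilde u(t)\|\lesssim t^{s-1}\|L^{\frac s2}u\|.
\]
For large $t$ we argue by duality. The function $u$ is supported in $\overline\Omega\cup\overline W$, so it lies in $L^{\frac{2n}{n+2}}(\R^n)$. As $n\geq3$, Sobolev's inequality gives $\|\zeta\|_{L^{2n/(n-2)}}\lesssim\|L^{\frac12}\zeta\|$ for $\zeta\in H^1(\R^n)$. Since $r^2\theta(r)$ is bounded, we obtain for all $z\in L^2(\R^n)$
\[
|(L^{\frac12}\tilde u(t),z)|=|(u,L^{\frac12}\theta(t\sqrt L)z)|\lesssim\|u\|\,\|L\theta(t\sqrt L)z\|\lesssim t^{-2}\|u\|\,\|z\|.
\]
Sobolev's inequality also gives $\|\tilde u(t)\|_{H^1(\Omega)}\lesssim\|L^{\frac12}\tilde u(t)\|$. Altogether,
\[
t^{1-2s}\|\tilde u(t)\|_{H^1(\Omega)}\lesssim\min\{t^{-s},t^{-1-2s}\}\|u\|_{H^s(\R^n)},
\]
which is integrable on $(0,\infty)$. Thus \eqref{eq:v} converges as a Bochner integral in $H^1(\Omega)$ and, by Tonelli's theorem, absolutely for almost every $x\in\Omega$.

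\emph{Step 2: The equation.} Let $\varphi\in C_c^\infty(\Omega)$ and $\rho(A):=(u,1_A(L)\varphi)$. By scaling, $\int_0^\infty t^{1-2s}\lambda\theta(t\sqrt\lambda)\,dt=d_s\lambda^s$. Therefore
\[
\int_\Omega a\nabla v\cdot\nabla\varphi\,dx=\int_0^\infty t^{1-2s}\int\lambda\theta(t\sqrt\lambda)\,d\rho(\lambda)\,dt=d_s\int\lambda^s\,d\rho(\lambda)=d_sB(u,\varphi)=0.
\]
Fubini's theorem applies because $\int\lambda^s\,d|\rho|<\infty$ by \eqref{eq:spectral}. This proves (i).

\emph{Step 3: The data.} Under the hypotheses of (ii), Theorem \ref{thm:kappa} gives $\Lambda_1=\Lambda_2$. Let $f\in\tH^s(W)$ and $t>0$. Proposition \ref{prop:comparison} with $u_j=P_jf$ and $F(\lambda)=\theta(t\sqrt\lambda)$ shows that the $H^1(\R^n)$ functions $\tilde u_1(t)$ and $\tilde u_2(t)$ agree in $\Omega_e$. So their traces on $\p\Omega$ agree, and by Step 1 so do the traces of $v_1$ and $v_2$. By (i) and $\Lambda_1=\Lambda_2$, the conormal derivatives of $v_1$ and $v_2$ agree as well.
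\end{proof}

\section{Proof of Proposition \ref{prop:counter}}
\label{sec:counter}

The example uses the usual invariance under changes of variables, with a map that rotates the unobserved cavity.

\begin{proof}
Choose a smooth function $\alpha$ with $\alpha=\pi$ on $[0,1]$ and $\alpha=0$ on $[2,\infty)$. Let $\Phi(x)$ be the rotation of $x$ through the angle $\alpha(|x|)$ in the $(x_1,x_2)$-plane. Then $\Phi$ is a diffeomorphism of $\R^n$ which preserves $|x|$ and Lebesgue measure. The conductivities
\[
a_1:=Id,\qquad a_2:=(D\Phi\,D\Phi^T)\circ\Phi^{-1}
\]
are smooth and admissible, and $(a_2\nabla w\cdot\nabla w)\circ\Phi=|\nabla(w\circ\Phi)|^2$. Hence the unitary map $Uw:=w\circ\Phi$ satisfies $UL_2=L_1U$, and $B_2(u,w)=B_1(Uu,Uw)$. It maps $\tH^s(\Omega)$ onto itself and fixes every element of $\tH^s(W)$. It follows that $UP_2f=P_1f$ for $f\in\tH^s(W)$, and thus $\Lambda_{s,1}=\Lambda_{s,2}$.

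Now take $g=x_1|_{\p\Omega}$, for which $\langle\Lambda_1g,g\rangle=|\Omega|$. Let $w$ solve \eqref{eq:local} for $a_2$ and $\kappa=0$. Then $z:=w\circ\Phi$ equals $x_1$ on $\p B_2$ and $-x_1$ on $\p B_1$, so $\int_\Omega\p_1z\,dx=|B_2|+|B_1|$ by the divergence theorem. By the Cauchy--Schwarz inequality,
\[
\langle\Lambda_2g,g\rangle=\int_\Omega|\nabla z|^2\,dx\geq\frac{(|B_2|+|B_1|)^2}{|\Omega|}>|\Omega|.\qedhere
\]
\end{proof}

\end{document}
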